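\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\ld}[1]{f_{#1\_}}
\newcommand{\rd}[1]{f_{\_#1}}

\begin{document}

\title{A short proof of the Myhill--Nerode theorem\\ for transducers with origin information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boja\'nczyk proved that a string-to-string function with origin information is regular exactly when it has finitely many left and right derivatives, and exactly when its characteristic function is a regular colouring. We give a short proof whose only ingredient is the equivalence of finite automata and mso on strings. The order of the output letters is recovered by composing nondecreasing maps on a fixed finite set. Such maps form an aperiodic monoid, so the same proof also characterises the first-order definable transducers.
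\end{abstract}

The subject of this paper is the class of regular string-to-string transducers, a typical member of which is the function $w\mapsto ww^R$ that appends to a string its reverse. The class can be defined by mso transductions, by deterministic two-way automata with output~\cite{EH01}, or by streaming transducers with registers~\cite{AC10}.

\paragraph*{Origins.}
In each of these models, an output letter can be traced back to an input position, called its origin. Boja\'nczyk~\cite{Boj} made origins part of the semantics, and showed that the class then has a characterisation in the style of Myhill and Nerode, stated below as Theorem~\ref{thm:main}. Its substance is that a transducer can be rebuilt from local data. The datum for an input position, which we call its \emph{view}, is the output with all material that originates to the left or to the right replaced by placeholders.

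The proof in~\cite{Boj}, which is the only one that we know of, rebuilds the transducer as a machine of a fourth kind, equipped with registers, a past automaton and a future automaton. It designs the register updates so as to maintain an invariant, and it relies on the claim, stated there without proof, that the fourth model is equivalent to the other three under the origin semantics. The converse direction starts from a two-way automaton.

\paragraph*{A shorter proof.}
We do without the auxiliary model, the registers and the translations between models. The idea is to name an output letter $(i,s)$ when it is the $s$-th symbol in the view of position $i$. Two consecutive views determine a map $\delta_i$ from places in the first to places in the second, and for $i\le j$,
\[
(i,s)\text{ comes before }(j,t)
\qquad\text{iff}\qquad
\delta_{j-1}\circ\cdots\circ\delta_i\,(s)<t .
\]
The right side is an mso property, so this line already defines an mso transduction.

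The maps $\delta_i$ are nondecreasing. This gives, in a few more lines, the characterisation of first-order definable transducers by their derivatives (Theorem~\ref{thm:fo}), which has the longest proof in~\cite{Boj}.

\paragraph*{Earlier work.}
Theorem~\ref{thm:main} and the notions in its statement are Boja\'nczyk's, and for the implication from 2 to 3 we repeat his argument. The correspondence between blocks of consecutive views also underlies his register updates. Our implication from 1 to 2 is the usual compositionality argument for mso. Using a formula to follow data along the input is familiar from the translation of streaming transducers into logic~\cite{AC10,FKT14}. Monotonicity and planarity have served as sources of aperiodicity for transducers in~\cite{BDK18,NNP23}. The contribution of this paper is to follow a letter directly through the views, where no machine is needed and monotonicity is automatic.

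\section{Regular string-to-string transducers}

Fix finite input and output alphabets $A$ and $B$. A \emph{transducer with origin information} is an arbitrary function $f$ that assigns to each $w\in A^*$ a string $f(w)\in B^*$, together with a map from positions of $f(w)$ to positions of $w$. The image of an output position is its \emph{origin}.

\paragraph*{Logic on strings.}
Formulas of monadic second-order logic (mso) quantify over positions and sets of positions in a string, and can test order and labels. We use the theorem of B\"uchi, Elgot and Trakhtenbrot~\cite{Buc60,Elg61,Tra61} in the following form. Every regular language is defined by an mso sentence. Conversely, for every mso formula with free position variables, the strings that satisfy it, written with marks at the values of the variables, form a regular language.

\paragraph*{MSO transduction.}
An \emph{mso transduction} consists of a number $K$ of copies and mso formulas
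\[
\varphi_{s,b}(x)\quad\text{and}\quad\psi_{s,t}(x,y)
\qquad\text{for } s,t\in\{1,\ldots,K\}\text{ and } b\in B,
\]
which are evaluated in the input. It defines $f$ if, for every input $w$, the positions of $f(w)$ can be given distinct \emph{names} $(i,s)$, where $i$ is the origin and $s\in\{1,\ldots,K\}$, so that:
\begin{itemize}
\item $\varphi_{s,b}(i)$ holds iff $(i,s)$ names a position with label $b$;
\item for names $(i,s)$ and $(j,t)$, the formula $\psi_{s,t}(i,j)$ holds iff $(i,s)$ comes strictly before $(j,t)$ in the output.
\end{itemize}
We call $f$ \emph{regular} if some mso transduction defines it. This is one of the three equivalent definitions in~\cite{Boj}. We use it in both directions of the proof, so the other two play no role.

\section{A machine independent characterisation}
\label{sec:main}

This section recalls the notion of derivative, states the theorem, and proves it by a cycle of three implications.

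\subsection{Derivatives}

\paragraph*{Factored outputs.}
For input strings $u,v,w$, define $f(\ul u|v|\ul w)$ by modifying $f(uvw)$ as follows. Each maximal nonempty factor whose origins are all in $u$ is replaced by a single symbol $\Lt$. Each maximal nonempty factor whose origins are all in $w$ is replaced by a single symbol $\Rt$. The other letters are kept together with their origins, which are counted from the beginning of $v$.\footnote{The proof in~\cite{Boj} also uses these origins, and the theorem is false without them. For any sequence of bits $e_1,e_2,\ldots$, map $a^n$ to $b^{2n}$ with nondecreasing origins, so that the first $i$ positions produce $2i+e_i$ letters whenever $0<i<n$. This gives uncountably many transducers. If origins were erased from derivatives, each would have at most three left and two right derivatives.} When $v$ is one letter the origins say nothing, and the result is just a string over $B\cup\{\Lt,\Rt\}$. We omit an underlined argument if it is empty.

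\paragraph*{Derivative.}
The \emph{left derivative} by $u$ and the \emph{right derivative} by $w$ are the functions
\[
\ld u : v\mapsto f(\ul u|v)
\qquad\qquad
\rd w : v\mapsto f(v|\ul w).
\]

\begin{example}
Let $f$ be $w\mapsto ww^R$, with each output letter originating in the position that it copies. Then $f(\ul{ab}|c|\ul{d})=\Lt\,c\,\Rt\,c\,\Lt$. There are two left derivatives, one for empty $u$ and one for nonempty $u$. The second maps a nonempty $v$ to $\Lt\,vv^R\,\Lt$.
\end{example}

\paragraph*{The characterisation.}
A function on strings is a \emph{regular colouring} if it has finitely many values and the preimage of each value is a regular language. A function of two strings $(v,w)$ is a regular colouring if its value depends only on $g(v)$ and $h(w)$, for some regular colourings $g$ and $h$.

\begin{theorem}[Boja\'nczyk]\label{thm:main}
For every transducer with origin information $f$, the following are equivalent.
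\begin{enumerate}
\item $f$ is regular.
\item $f$ has finitely many left derivatives and finitely many right derivatives.
\item For every $a\in A$, the function $(v,w)\mapsto f(\ul v|a|\ul w)$ is a regular colouring.
\end{enumerate}
\end{theorem}

The functions in item 3 make up the \emph{characteristic function} of $f$.

\paragraph*{Implication from 1 to 2.}
Take an mso transduction for $f$. The value $f(\ul u|v)$ is determined by the answers to three questions about the output $f(uv)$.
\begin{enumerate}
\item[(a)] Which names with origin in $v$ are used, with which labels, and in which order?
\item[(b)] Which of them are immediately followed by a position with origin in $u$?
\item[(c)] Does the output begin with a position with origin in $u$?
\end{enumerate}
Indeed, (a) gives the letters that are kept, with their origins, while (b) and (c) say where to insert $\Lt$.

The questions are expressed by finitely many fixed mso formulas, evaluated in $u\#v$, whose free variables range over positions of $v$. These are built from $\varphi_{s,b}$ and $\psi_{s,t}$ by making the quantifiers skip the separator $\#$ and reading ``in $u$'' as ``before $\#$''. Take a deterministic automaton for each formula, and let $\tau(u)$ be the tuple of states reached on $u\#$, a prefix which carries no marks. The answers depend only on $\tau(u)$ and $v$, so $\ld u$ depends only on $\tau(u)$. Hence there are finitely many left derivatives. Right derivatives are treated symmetrically, with automata that read from right to left.

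\paragraph*{Implication from 2 to 3.}
The value $\ld v(aw)=f(\ul v|aw)$ determines two others.
\begin{itemize}
\item It determines $f(\ul{va}|w)$: turn the letters with origin $1$ into $\Lt$, merge neighbouring $\Lt$'s, and decrease the other origins by one.
\item It determines $f(\ul v|a|\ul w)$: turn the letters with origin greater than $1$ into $\Rt$, and merge neighbouring $\Rt$'s.
\end{itemize}
By the first point, $\ld{va}$ depends only on $\ld v$ and $a$. The left derivatives are therefore the states of a finite deterministic automaton, and $v\mapsto\ld v$ is a regular colouring. By the second point, $f(\ul v|a|\ul w)$ does not change when $v$ is replaced by a string with the same left derivative. Symmetrically, $w\mapsto\rd w$ is a regular colouring, and $w$ can be replaced by a string with the same right derivative. So $f(\ul v|a|\ul w)$ depends only on $\ld v$, $a$ and $\rd w$, which gives item 3.

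\paragraph*{Implication from 3 to 1.}
For an input $a_1\cdots a_n$, define the \emph{view} of position $i$ to be
\[
\chi_i=f(\ul{a_1\cdots a_{i-1}}\,|\,a_i\,|\,\ul{a_{i+1}\cdots a_n}).
\]
By item 3, only finitely many strings occur as views, over all inputs. Let $K\ge1$ bound their length. For each such string $\chi$, the property $\chi_x=\chi$ of a position $x$ is mso definable, since it depends only on the label of $x$ and on regular properties of the strings before and after $x$.

Each symbol of $\chi_i$ stands for an interval of output positions, and these intervals partition the output from left to right. For an output position $p$, let $\pi_i(p)\in\{1,\ldots,K\}$ be the place in $\chi_i$ of the symbol whose interval contains $p$. If $p$ has origin $i$, then it is alone in this interval, and we name it $(i,\pi_i(p))$. The names are thus distinct, and we let $\varphi_{s,b}(x)$ say that the $s$-th symbol of $\chi_x$ is $b$.

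\begin{example}
Here are the views for $w\mapsto ww^R$ on input $abc$, with each symbol drawn under its interval.
\[
\begin{array}{r|c|c|c|c|c|c|}
\cline{2-7}
\text{output} & a&b&c&c&b&a\\ \cline{2-7}
\chi_1 & a & \multicolumn{4}{c|}{\Rt} & a\\ \cline{2-7}
\chi_2 & \Lt & b & \multicolumn{2}{c|}{\Rt} & b & \Lt\\ \cline{2-7}
\chi_3 & \multicolumn{2}{c|}{\Lt} & c & c & \multicolumn{2}{c|}{\Lt}\\ \cline{2-7}
\end{array}
\]
The last output position is named $(1,3)$. Its places in the three views are $3$, $5$ and $4$. The last of these numbers shows that it comes after the two copies of $c$, which are named $(3,2)$ and $(3,3)$.
\end{example}

It remains to define the order.

\begin{lemma}\label{lem:step}
For $1\le i<n$ there is a nondecreasing map $\delta_i$ from $\{0,\ldots,K\}$ to itself, depending only on the strings $\chi_i$ and $\chi_{i+1}$, such that
\[
\pi_{i+1}(p)=\delta_i(\pi_i(p))
\qquad\text{for every output position $p$ with origin at most $i$.}
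\]
\end{lemma}

\begin{proof}
Define a \emph{block} to be a maximal nonempty interval of output positions with origins at most $i$. The $k$-th block appears in $\chi_i$ as the $k$-th maximal nonempty factor without $\Rt$, and it appears in $\chi_{i+1}$ as the $k$-th symbol $\Lt$. Given $s$, let $k$ be the number of these factors of $\chi_i$ that begin at a place $\le s$. Let $\delta_i(s)$ be the place of the $k$-th $\Lt$ in $\chi_{i+1}$, or $0$ if $k=0$. This map is nondecreasing. If $p$ is in the $k$-th block, then $\pi_i(p)$ is in the $k$-th factor, so $\delta_i(\pi_i(p))$ and $\pi_{i+1}(p)$ are both the place of the $k$-th $\Lt$.
\end{proof}

Let $p$ and $q$ be output positions named $(i,s)$ and $(j,t)$, with $i\le j$. Since $q$ is alone in its interval of $\chi_j$, the position $p$ comes before $q$ iff $\pi_j(p)<t$. Computing $\pi_j(p)$ with the lemma, we get
\begin{equation}\label{eq:order}
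(i,s)\text{ comes before }(j,t)
\qquad\text{iff}\qquad
\delta_{j-1}\circ\cdots\circ\delta_i\,(s)<t,
\end{equation}
where the composition is the identity if $i=j$.

Accordingly, for $x\le y$ we let $\psi_{s,t}(x,y)$ say that the interval $[x,y]$ can be partitioned into possibly empty sets $X_0,\ldots,X_K$ such that $x\in X_s$, $y\in X_r$ for some $r<t$, and
\[
z\in X_r\quad\text{implies}\quad z+1\in X_{\delta_z(r)}
\qquad\text{for all $r$ and all $z$ with $x\le z<y$.}
\]
This is an mso formula, because $\delta_z$ is found by a finite case distinction on $\chi_z$ and $\chi_{z+1}$. For $x>y$ we let $\psi_{s,t}(x,y)$ be the negation of $\psi_{t,s}(y,x)$. The resulting transduction defines $f$, and Theorem~\ref{thm:main} is proved. \qed

\section{First-order definable transducers}

We now read the same proof in first-order logic. A transducer is \emph{first-order definable} if it is defined by a transduction without set quantifiers. \emph{First-order definable colourings} are defined like regular ones, with first-order definable languages in place of regular languages.

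A deterministic automaton is \emph{counter-free} if, for every state $q$ and string $z$, the sequence of states reached from $q$ on $z,z^2,z^3,\ldots$ is eventually constant. By the theorem of Sch\"utzenberger, McNaughton and Papert~\cite{Sch65,MP71}, a language is first-order definable iff it is recognised by a finite counter-free automaton.

\begin{theorem}\label{thm:fo}
For every transducer with origin information $f$, the following are equivalent.
\begin{enumerate}
\item $f$ is first-order definable.
\item The functions $v\mapsto\ld v$ and $w\mapsto\rd w$ are first-order definable colourings.
\item For every $a\in A$, the function $(v,w)\mapsto f(\ul v|a|\ul w)$ is a first-order definable colouring.
\end{enumerate}
\end{theorem}

The equivalence of items 1 and 2 is due to Boja\'nczyk~\cite[Section~5]{Boj}. His proof passes through a different third condition, which involves two input positions and is established by analysing paths in a family of graphs. That condition is not needed here.

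\paragraph*{Implication from 1 to 2.}
The formulas for questions (a)--(c) in Section~\ref{sec:main} are now first-order, so their automata can be chosen counter-free. Then $\tau$ is a first-order definable colouring, and so is $u\mapsto\ld u$, which factors through it. Right derivatives are symmetric.

\paragraph*{Implication from 2 to 3.}
We have seen that $f(\ul v|a|\ul w)$ depends only on $\ld v$, $a$ and $\rd w$.

\paragraph*{Implication from 3 to 1.}
The properties $\chi_x=\chi$ are now first-order, so only the right side of~\eqref{eq:order} needs a new formula. Consider the automaton with states $0,\ldots,K$ whose input letters are the nondecreasing maps on this set, acting by application. Every string acts as a nondecreasing map $d$. The sequence $r,d(r),d^2(r),\ldots$ is nondecreasing if $r\le d(r)$ and nonincreasing otherwise, so it is eventually constant. The automaton is therefore counter-free, and some first-order sentence defines the strings that lead from $s$ to a state smaller than $t$. In this sentence, restrict the quantifiers to positions $z$ with $x\le z<y$, and replace ``$z$ has label $\delta$'' by the first-order property $\delta_z=\delta$. The result expresses the right side of~\eqref{eq:order}. \qed

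\section{Further work}

Lemma~\ref{lem:step} matches the blocks of two views by counting them from left to right. It would be interesting to know whether an equally direct matching works for tree-to-tree transductions, an extension suggested in~\cite{Boj}. The proof also depends on origins throughout. A characterisation without origins, in terms of communication protocols, is conjectured in~\cite{BLSY26}.

\begin{thebibliography}{BLSY26}

\bibitem[A\v{C}10]{AC10}
R.~Alur and P.~\v{C}ern\'y.
Expressiveness of streaming string transducers.
In \emph{FSTTCS}, pages 1--12, 2010.

\bibitem[BDK18]{BDK18}
M.~Boja\'nczyk, L.~Daviaud and S.~N. Krishna.
Regular and first-order list functions.
In \emph{LICS}, pages 125--134, 2018.

\bibitem[BLSY26]{BLSY26}
M.~Boja\'nczyk, A.~Lopez, R.~Stefa\'nski and O.~Yaghoubi.
Regularity as seen by Alice and Bob.
arXiv:2607.13782, 2026.

\bibitem[Boj13]{Boj}
M.~Boja\'nczyk.
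Transducers with origin information.
arXiv:1309.6124, 2013. Conference version in \emph{ICALP}, 2014. References are to the arXiv version.

\bibitem[B\"uc60]{Buc60}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem[EH01]{EH01}
J.~Engelfriet and H.~J. Hoogeboom.
MSO definable string transductions and two-way finite-state transducers.
\emph{ACM Trans. Comput. Log.}, 2(2):216--254, 2001.

\bibitem[Elg61]{Elg61}
C.~C. Elgot.
Decision problems of finite automata design and related arithmetics.
\emph{Trans. Amer. Math. Soc.}, 98:21--51, 1961.

\bibitem[FKT14]{FKT14}
E.~Filiot, S.~N. Krishna and A.~Trivedi.
First-order definable string transformations.
In \emph{FSTTCS}, 2014. arXiv:1406.7824.

\bibitem[MP71]{MP71}
R.~McNaughton and S.~Papert.
\emph{Counter-Free Automata}.
MIT Press, 1971.

\bibitem[NNP23]{NNP23}
L.~T.~D. Nguy\~{\^e}n, C.~No\^us and C.~Pradic.
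Two-way automata and transducers with planar behaviours are aperiodic.
arXiv:2307.11057, 2023.

\bibitem[Sch65]{Sch65}
M.~P. Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Information and Control}, 8:190--194, 1965.

\bibitem[Tra61]{Tra61}
B.~A. Trakhtenbrot.
Finite automata and the logic of monadic predicates.
\emph{Dokl. Akad. Nauk SSSR}, 140:326--329, 1961.

\end{thebibliography}

\end{document}
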